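\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\t{\mathbf{t}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\note{\par\medskip\noindent\textbf{Note:} }

\begin{document}
\title{Rank One Conditions at a Single Point of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Kasman proved that an operator $S$ can replace the shift in
Sato's construction, and produce a KP tau-function from \textit{every}
point of the Grassmannian, exactly when one block of $S$ has rank at
most one. We consider one point at a time. For an arbitrary operator,
we show that a single tau-function, none of whose double Miwa shifts
vanishes identically, already forces a rank one condition on either the
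block or the point. For a non-derogatory matrix with any Jordan
structure, we remove this hypothesis and determine all points that give
tau-functions. The answer consists of these two conditions and exactly
one more, in which the rank one condition holds for a quadratic
conjugate of $S$. Examples show that the third condition is needed and
that the classification does not extend to derogatory matrices.
\end{abstract}
\maketitle

\section{Introduction}

In Sato's theory \cite{Sato}, a solution of the KP hierarchy is obtained
by moving a point of a Grassmannian with the powers of the shift
operator and recording one Pl\"ucker coordinate. Gekhtman and Kasman
\cite{GK} asked which operators $S$ can take the place of the shift.
They proved that the resulting function is a tau-function for all
initial points if and only if the block $S_{+-}$ has rank at most one.
When the rank is larger, their theorem says that some initial point
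fails, but not which ones. We take up the finer question:
\textit{given $S$ and one initial point, when is the resulting function
a tau-function?}

The rest of this introduction fixes the setting and describes the
answer. Section~\ref{sec:wr} turns the question into one about
determinantal representations of a Wronskian. The main results,
Theorems~\ref{thm:any} and \ref{thm:main}, are proved in
Section~\ref{sec:gen}. Section~\ref{sec:app} gives examples, which also
show that the hypotheses of these theorems cannot be omitted.

\subsection{Tau-Functions as Finite Determinants}

A \textit{triple} consists of a linear operator $S$ on a complex vector
space $V$ of any dimension, a subspace $U$ of finite codimension $k$,
and a subspace $W$ of dimension $k$. For $g\in\C[z]$, let
$\Phi(g):W\to V/U$ be the map induced by $g(S)$, and put
$$
F(g)=\det\Phi(g),\qquad
\tau(\t)=F\Bigl(\exp\sum_{i\ge1}t_iz^i\Bigr).
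$$
Here $\tau$ is a formal power series. We always assume $F\ne0$, and we
ignore nonzero constant factors in determinants. By Sato's theorem,
$\tau$ is a \textit{tau-function} of the KP hierarchy exactly when its
coefficients in the basis of Schur polynomials satisfy the Pl\"ucker
relations. This property is unaffected by multiplication by the
exponential of a linear form in $\t$.

\note In \cite{GK}, $U$ is $H_-$ and $W$ is the initial point. The
triangularity conventions of that paper provide an $S$-invariant tail of
$H_+$ which lies in $W$ and on which the flow is unipotent. Dividing by
this tail gives a triple as above, with $V$ infinite dimensional.

\medskip
Parts of a triple may be invisible to $\tau$, and there are two standard
ways to remove them. A triple is \textit{minimal} if $W$ generates $V$
under $S$ and $U$ contains no nonzero invariant subspace. Passing to a
subquotient makes any triple minimal without changing $F$.

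When $\dim V<\infty$, an invariant subspace $V_1\neq0,V$
\textit{splits} the triple if
$$
\dim(U\cap V_1)+\dim(W\cap V_1)\ge\dim V_1 .
$$
Since $F\ne0$, equality then holds and $\Phi$ is block triangular. Thus
$F$ is the product of the determinants of the triples induced on $V_1$
and $V/V_1$. A triple that does not split is \textit{irreducible}.
Repeated splitting breaks a triple into irreducible \textit{factors}. A
one dimensional factor with eigenvalue $\kappa$ contributes either $1$
or $g(\kappa)$ to $F$, and so at most an exponential to $\tau$.

\subsection{Three Rank One Conditions}

Say that a subspace $Y$ is of \textit{rank one type} for an operator if
the induced map $Y\to V/Y$ has rank at most one. Consider the following
conditions.
\begin{itemize}
\item[(i)] $U$ is of rank one type for $S$.
\item[(ii)] $W$ is of rank one type for $S$.
\item[(iii)] There is an operator $\tilde S$ commuting with $S$ such
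that one of $U,W$ is invariant under $S+\tilde S$ and $S\tilde S$, and
the other is of rank one type for $\tilde S$.
\end{itemize}
Condition (i) is the condition of \cite{GK}, and (ii) is its transpose.
We prove two converses.
\begin{itemize}
\item Let $S$ be arbitrary and the triple minimal, and suppose that no
double Miwa shift of $\tau$ vanishes identically. Then $\tau$ is a
tau-function if and only if (i) or (ii) holds (Theorem~\ref{thm:any}).
\item Let $S$ be a non-derogatory matrix, that is, one with a single
Jordan block for each eigenvalue. Then, with no further hypothesis,
$\tau$ is a tau-function if and only if at most one factor has dimension
greater than one and that factor satisfies (i), (ii) or (iii)
(Theorem~\ref{thm:main}).
\end{itemize}

The sufficiency of (i) goes back to \cite{KG,GK2}, and it was developed
further by Balogh, Fonseca and Harnad \cite{BFH}. The closest results in
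the converse direction that we know come from other subjects. When $S$
is one nilpotent Jordan block and $U,W$ are coordinate subspaces, $\tau$
is a skew Schur function, and the question is answered by van
Willigenburg's classification of the skew Schur functions that are Schur
functions \cite{vW}. When $S$ is diagonal with distinct eigenvalues, the
coefficients of $F$ are principal minors of a projection. That case is
therefore closely tied to the description of matrices with equal
principal minors by Loewy \cite{Loewy}, Al Ahmadieh \cite{Al}, and
Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}.

We do not use those theorems, but we borrow from this literature (see
also \cite{AV}) the idea of comparing two determinants by factoring
entries of their adjugates. The use of kernel line bundles in
Section~\ref{sec:any} is classical; see \cite{Beauville}.

\section{The Geometry of Wronskian Determinants}\label{sec:wr}

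\subsection{Wronskians}

Let $K_j$ be the space of polynomials of degree less than $j$. For a
subspace $D\subset\C[z]^*$ with basis $d_1,\dots,d_k$, put
$$
\Phi_D(g)=\bigl(d_j(z^{i-1}g)\bigr)_{i,j=1}^k,\qquad F_D=\det\Phi_D .
$$
The corresponding function of $\t$ is a Wronskian in $t_1$.

\begin{lemma}\label{lem:wr}
We have $F_D\ne0$. The function $\tau$ of a triple is a tau-function if
and only if $F=F_D$ for some $k$-dimensional $D$.
\end{lemma}
\begin{proof}
The nonconstant coefficients of $\exp\sum t_iz^i$ are algebraically
independent and $F$ is homogeneous, so $\tau$ determines $F$. Each term
of $\tau$ is a product of at most $k$ of these coefficients. Hence only
Schur polynomials with at most $k$ rows occur. By the Jacobi--Trudi
formula, there is a unique alternating $k$-form $\omega$ on $\C[z]$ with
$$
F(g)=\omega(g,zg,\dots,z^{k-1}g),
$$
and its values on monomials are the Schur coefficients of $\tau$. The
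Pl\"ucker relations say that $\omega=d_1\wedge\dots\wedge d_k$.
\end{proof}

We recall why (i) and (ii) are sufficient, in a form valid for any $V$.

\begin{lemma}[cf.\ \cite{GK2,GK}]\label{lem:suff}
If {\rm(i)} or {\rm(ii)} holds, then $\tau$ is a tau-function.
\end{lemma}
\begin{proof}
Assume (ii). Put $W_0=W$ and $W_{j+1}=\{w\in W_j:Sw\in W_j\}$. The
dimension drops by one at each step until an invariant subspace $W_m$ is
reached. Hence $W=W_m\oplus\langle w,Sw,\dots,S^{m-1}w\rangle$ for some
$w$. Therefore $\tau$ is an exponential times a Wronskian of size $m$.
For (i), apply the same argument to $(V/U)^*\subset V^*$.
\end{proof}

\subsection{Non-derogatory Generators}

In the rest of this section, and in Section~\ref{sec:nonder}, $S$ is a
non-derogatory $n\times n$ matrix with characteristic polynomial $p$,
and $N=n-k$. We identify $V$ with $R=\C[z]/(p)$ and $S$ with
multiplication by $z$. The operators commuting with $S$ are then the
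multiplications by elements of $R$.

Let $\ell(r)$ be the coefficient of $z^{n-1}$ in the representative of
$r$ in $K_n$. The form $\ell(rr')$ is nondegenerate, and
$K_j^\perp=K_{n-j}$. With $A=U^\perp$ and $C=W$ we have
$$
F(g)=F_{A,C}(g)=\det\bigl(\ell(a_igc_j)\bigr)
$$
for bases $a_i$ of $A$ and $c_j$ of $C$.

A \textit{divisor} is a monic divisor $\pi$ of $p$. We write
$J_\pi=(p/\pi)R$ for its annihilator and $r_Y(\pi)$ for the dimension of
the image $\bar Y$ of a subspace $Y$ in $R/\pi$. Giving $R/\pi$ its own
form, we have
\begin{equation}\label{eq:perp}
Y^\perp\cap J_\pi=(p/\pi)\bar Y^\perp,\qquad
\dim(Y^\perp\cap J_\pi)=\deg\pi-r_Y(\pi).
\end{equation}
A \textit{monomial} is a product of factors $g(\kappa)$, where $\kappa$
ranges over roots of $p$. An example is $\Res(\pi,g)=\prod g(\kappa)$,
taken over the roots of $\pi$ with multiplicity. A subspace $Y$ is
\textit{regular} if both $Y$ and $Y^\perp$ contain units. Equivalently,
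$Y$ contains a unit and no nonzero ideal.

If $p=p_1p_2$ with $p_1,p_2\ne1$, then $p_2R$ splits the triple exactly
when
\begin{equation}\label{eq:split}
r_A(p_1)+r_C(p_2)\le k .
\end{equation}
Computing the determinant of the map $C\oplus A^\perp\to R$,
$(c,u)\mapsto gc-u$, in two ways gives
\begin{equation}\label{eq:dual}
F_{A^\perp,C^\perp}(g)=\Res(p,g)\,F_{A,C}(g^{-1}).
\end{equation}
We call $(A^\perp,C^\perp)$ the \textit{dual} of $(A,C)$. Duality
preserves irreducibility and each of (i)--(iii). Exchanging $A$ and $C$
preserves $F$, irreducibility and (iii), and it exchanges (i) and (ii).

We will use one dimension count several times. Let $Y_1,Y_2$ be
subspaces and $\pi\ne p$ a divisor. The units $g$ for which $gy_1=y_2$
with some $y_i\in Y_i$ generating $\pi R$ form a set of dimension at
most
\begin{equation}\label{eq:count}
\dim(Y_1\cap\pi R)+\dim(Y_2\cap\pi R)+\deg\pi-1 .
\end{equation}
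Indeed, the pair $(y_1,y_2)$ matters only up to a scalar, and it
determines $g$ modulo $J_\pi$.

\begin{lemma}\label{lem:D}
{\rm(a)} The function $\tau$ is a tau-function if and only if
$F_{A,C}=F_{K_k,D}$ for some $k$-dimensional $D\subset R$. In that case
$F_{A^\perp,C^\perp}=F_{K_N,D^\perp}$.

{\rm(b)} $F_{K_k,D}$ is divisible by $g(\kappa)$ if and only if
$J_{z-\kappa}\subset D$.

{\rm(c)} Counting multiplicity, $F_{K_k,D}$ has at most one irreducible
factor that is not a monomial.
\end{lemma}
\begin{proof}
(a) Embed $R$ in $\C[z]^*$ using $\ell$, so that $F_D=F_{K_k,D}$. We
have
$$
k!\,F_{A,C}(g)=\ell^{\otimes k}\Bigl(\det a_i(z_j)\,\det c_i(z_j)
\prod_j g(z_j)\Bigr),
$$
and $\det a_i(z_j)$ is the Vandermonde determinant times a symmetric
polynomial. Thus the form $\omega$ of Lemma~\ref{lem:wr} lies in
$\bigwedge^kR$. If it is decomposable, its factors lie in $R$. The last
assertion follows from \eqref{eq:dual}.

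(b) If $J_{z-\kappa}\subset D$, a column of the matrix is divisible by
$g(\kappa)$. Otherwise $(z-\kappa)D$ has dimension $k$, and
$F_{K_k,D}((z-\kappa)g)=F_{K_k,(z-\kappa)D}(g)$ is nonzero.

(c) Identify the ideal generated by $D$ with a quotient of $R$. We may
then assume that $D$ contains a unit, and also that $D\ne R$. A unit $g$
is a zero of $F$ exactly when $gd=q$ for some nonzero $d\in D$ and
$q\in K_N$. By \eqref{eq:count}, the zeros for which $d$ is not a unit
form a set of dimension at most $n-2$. So the zero set of $F$ among the
units is the closure of the irreducible set of quotients $q/d$.

Comparing dimensions, $\Phi_D$ has corank one at a general point of this
set. Its adjugate there is $d\otimes f$ with $0\ne f\in K_k$. The
differential of $F$ is $r\mapsto\ell(rfd)$, which is nonzero, so the
corresponding factor of $F$ is simple.
\end{proof}

The proof of the next lemma uses an analogue of the matroid intersection
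formula for the rank of a space of matrices (cf.\ \cite{Lovasz}).

\begin{lemma}\label{lem:irr}
For an irreducible triple with $n\ge2$, the polynomial $F$ is
nonconstant and has no monomial factor. The spaces $A$ and $C$ are
regular, and so is $D$ if $\tau$ is a tau-function.
\end{lemma}
\begin{proof}
First let $A,C$ be any subspaces. We claim that for general $g$ the rank
of the form $\ell(agc)$ on $A\times C$ equals $r_A(p_1)+r_C(p_2)$ for
some factorization $p=p_1p_2$.

There are finitely many ideals, so for general $g$ the right kernel
$C_g$ generates a fixed ideal $p_2R$. The restriction of the form to
$A\times(C\cap p_2R)$ also has right kernel $C_g$. Let $A_g$ be its left
kernel. The rank is maximal at $g$, so varying $g$ gives
$\ell(rA_gC_g)=0$ for all $r\in R$. Hence $A_gC_g=0$, which forces
$A_g=A\cap p_1R$. Therefore $\dim C_g=\dim(C\cap p_2R)-r_A(p_1)$, and
the claim follows.

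Now suppose that $g(\kappa)$ divides $F$. Apply the claim over
$R/(p/(z-\kappa))$. It gives $r_A(p_1)+r_C(p_2)<k$ with
$p_1p_2=p/(z-\kappa)$. Multiplying a suitable one of $p_1,p_2$ by
$z-\kappa$ gives a nontrivial factorization satisfying \eqref{eq:split},
a contradiction. The same applies to the dual. If any of $A,C,D$ or
their orthogonal complements contained a nonzero ideal, then $F$ or its
dual would have a monomial factor. So these spaces are regular, and in
particular $k\ge1$.
\end{proof}

\subsection{Kernel Vectors}

Let $Y$ be regular and $\kappa$ a root of $p$. The \textit{class} of
$\kappa$ in $Y$ is the divisor $\Pi$ such that $Y\cap(z-\kappa)R$
generates $\Pi R$. It is the largest divisor with $\Pi(\kappa)=0$ and
$r_Y(\Pi)=1$. Distinct classes in $Y$ are coprime.

Fix a regular $D$ with $N\ge2$. Unless we say otherwise, a class means a
class in $D^\perp$. Let $d$ be the generic point of $D$, so that we work
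over the field $\K=\C(D)$. When convenient we specialize $d$ to a
general complex value. The space $E=dD^\perp$ lies in
$1^\perp=K_{n-1}$, and we regard it as a space of polynomials.

For $q\in K_N$ the matrix $\Phi_D(q/d)$ annihilates $d$. Its adjugate is
therefore $d\otimes f_q$, where $f_q\in K_k$ is homogeneous of degree
$k-1$ in $q$ and
$$
e_q:=qf_q\in E .
$$
The space $D/\C d$ is dual to $K_{n-1}/E$. Hence $f_q(y)$ is the
determinant of the map $K_{k-1}\oplus E\to K_{n-1}$,
$(f,e)\mapsto(z-y)qf-e$. For $q=\prod_{i=1}^{N-1}(z-x_i)$ this gives, up
to a factor in $\K^*$,
\begin{equation}\label{eq:e}
e_q(y)=\frac{\det E(y,x_1,\dots,x_{N-1})}{\Delta(x_1,\dots,x_{N-1})}.
\end{equation}
Here $\Delta$ is the Vandermonde determinant, and $E(\cdots)$ is the
matrix of values of a basis of $E$.

Let $\Pi$ be a class, of degree $s$. We use hats for objects modulo
$\hat p=p/\Pi$. By \eqref{eq:perp}, the image $\hat D\subset\hat R$ has
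dimension $\hat k=k-s+1$, and
$\Pi\hat D^\perp=D^\perp\cap\Pi R$. So $\hat D$ is regular. The members
of $E$ divisible by $\Pi$ form $\Pi\hat E$, where
$\hat E=d\hat D^\perp$. Put
$$
h_\Pi(q)=\frac{\det\hat E(x_1,\dots,x_{N-1})}{\Delta(x_1,\dots,x_{N-1})}.
$$
This is the determinant of the map
\begin{equation}\label{eq:h}
K_{\hat k-1}\oplus\hat D^\perp\to K_{\hat n-1},\qquad
(f,w)\mapsto qf-dw,
\end{equation}
where $\hat n=n-s$. It is a form of degree $k-s$ in $q$. Expanding
\eqref{eq:e} gives
\begin{equation}\label{eq:emod}
e_q\equiv\Res(\Pi,q)\,h_\Pi(q)\,e_0\pmod\Pi,
\end{equation}
where $e_0$ is a unit of $R/\Pi$ independent of $q$.

\begin{lemma}\label{lem:h}
If $s<k$, then $h_\Pi$ is irreducible in $\K[q]$ and is not divisible by
$q(\lambda)$ for any $\lambda\in\C$. At a general zero $(d,q)$ of this
irreducible factor, the kernel of \eqref{eq:h} is spanned by a pair
$(f,w)$ of units of $\hat R$.
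\end{lemma}
\begin{proof}
We work in $\hat R$. If $q(\lambda)$ divides $h_\Pi$, then all of
$\hat E$ vanishes at $\lambda$. Since $\hat E$ contains a unit,
$\hat p(\lambda)\ne0$. Now
$\ell(e/(z-\lambda))=-e(\lambda)/\hat p(\lambda)$ for $e\in\hat E$, so
$\hat D$ is invariant under $(z-\lambda)^{-1}$. Then $\hat D$ is an
ideal, which contradicts regularity.

It therefore suffices to study the zero set $\mathcal H$ of $h_\Pi$
among pairs of units in $\hat D\times K_N$. It has pure dimension
$\hat n$. For a unit $g$ put
$$
Y_g=\{f\in K_{\hat k-1}:gf\in\hat D^\perp\},\qquad Z_g=K_N\cap g\hat D .
$$
Taking orthogonal complements gives $\dim Z_g=\dim Y_g+1$. Also,
$(d,q)\in\mathcal H$ exactly when $Y_{q/d}\ne0$.

We argue as in the proof of Martens' theorem \cite[Ch.~IV]{ACGH}. A
tangent vector $gr$ to the locus $\dim Y_g=j\ge1$ satisfies
$\ell(rqf)=0$ for all $q\in Z_g$ and $f\in Y_g$. The products $qf$ are
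polynomials of degree less than $\hat n$. By considering their degrees,
they span a space of dimension at least $2j$. So this locus has
dimension at most $\hat n-2j$, and its preimage in $\mathcal H$ has
dimension at most $\hat n+1-j$. Thus $j=1$ at a general point of each
component of $\mathcal H$.

By \eqref{eq:count}, the $g$ for which $Y_g$ contains a nonzero
non-unit form a set of dimension at most $\hat n-3$. They too account
for no component. The remaining $g$ with $j=1$ form an open subset of
the irreducible set of quotients $w/f$, and over it $\mathcal H$ is open
in the vector bundle with fibres $Z_g$. So $\mathcal H$ is irreducible.

Finally, take a general point of $\mathcal H$, and choose
$d_2\in\hat D$ independent of $d$ with $gd_2\in K_N$. The cokernel of
\eqref{eq:h} is given by the functional $r\mapsto\ell(rd_2/d)$. Hence
the differential of $h_\Pi$ is a nonzero multiple of
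$\ell((f\,\delta q-w\,\delta d)\,d_2/d)$. If it vanished, then $fd_2/d$
would lie in $Y_g=\C f$, which is false. So the factor is simple.
\end{proof}

\section{KP Generators at a Single Point}\label{sec:gen}

\subsection{Arbitrary Generators}\label{sec:any}

We first show that a Wronskian usually has only the obvious
determinantal representations.

\begin{lemma}\label{lem:unique}
Let $D\subset\C[z]^*$ have dimension $k\ge2$, and suppose that no
nonzero element of $D$ is annihilated by a quadratic polynomial. Let
$\Phi$ be a linear map from $\C[z]$ to $k\times k$ matrices with
$\det\Phi=F_D$. Then $\Phi$ or $\Phi^T$ equals $G_1\Phi_DG_2$ for
constant invertible matrices $G_1,G_2$.
\end{lemma}
\begin{proof}
Restrict $g$ to $\mathcal P=K_m$, with $m$ so large that this creates no
new linear relation among the entries of $\Phi$ and $\Phi_D$. Put
$F=F_D$ and
$$
X=\{(g,[d])\in\mathcal P\times\PP(D):\Phi_D(g)d=0\}.
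$$
Let $\PP^\circ\subset\PP(D)$ consist of those $[d]$ that are annihilated
by no nonzero polynomial of degree less than $k$. The part $X^\circ$ of
$X$ over $\PP^\circ$ is a vector bundle, of total dimension $m-1$.

The other points $[d]$ have only finitely many minimal annihilators
$\pi$. If $\deg\pi=j$, the kernel of $\pi$ in $\C[z]^*$ has dimension
$j$. It contains the two dimensional kernel of a quadratic factor of
$\pi$, which meets $D$ trivially. So these $[d]$ form a set of dimension
at most $j-3$, and the fibres of $X$ over them have dimension $m-j$.
Hence $X\setminus X^\circ$ and $\PP(D)\setminus\PP^\circ$ have dimension
at most $m-3$ and $k-4$ respectively.

Since $X$ is defined by $k$ equations, it is an irreducible complete
intersection that is smooth in codimension one. Thus it is normal. It
maps onto $\{F=0\}$, so by dimension $\Phi_D$ has corank one at a
general point. The differential of $F$ there is $r\mapsto d(fr)$ with
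$0\ne f\in K_k$, and this is nonzero. Therefore $F$ is irreducible and
$\adj\Phi$ does not vanish identically on $X$.

Consider sections of $\mathcal O(\delta)$ on $X$ that are homogeneous of
degree $j$ in $g$. The Koszul complex resolves the corresponding sheaf
on $\PP(D)=\PP^{k-1}$ by sums of copies of $\mathcal O(\delta-i)$,
$0\le i\le j$. For $i\ge1$, the group $H^i(\mathcal O(\delta-i))$
vanishes unless $i=k-1$ and $\delta<0$. Consequently:
\begin{quote}
$(*)$ If $\delta\ge0$ or $j\le k-2$, every such section is a polynomial
of bidegree $(j,\delta)$ in $(g,d)$. In particular, a nonzero section
with $\delta<0$ has $j\ge k-1$.
\end{quote}

The variety $X^\circ$ is smooth, and its Picard group is generated by
$\mathcal O(1)$. So the rank one matrix $\adj\Phi$ factors on $X^\circ$
as $c\,a^T$, where $c$ and $a$ are vectors of sections of bidegrees
$(j,\delta)$ and $(k-1-j,-\delta)$. They extend to $X$ by normality.
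After transposing $\Phi$ we may assume $\delta\ge0$.

If $\delta=0$, then $a$ and $c$ are polynomials in $g$, and one of them,
say $c$, has degree at most $k-2$. Then $\Phi c$ is divisible by $F$ and
has smaller degree. So $\Phi c=0$, contradicting $F\ne0$.

Hence $\delta>0$. By $(*)$ applied to $a$, we get $j=0$, so $c=c(d)$.
Let $\mu(d)$ be any form of degree $\delta$. By $(*)$, $\mu a$ is the
restriction of a polynomial vector $b(g)$ of degree $k-1$. Then
$b^T\Phi=F\lambda^T$ for a constant vector $\lambda$, so
$b^T=\lambda^T\adj\Phi$. Restricting to $X$ gives $\mu=\lambda^Tc$. Thus
the $k$ entries of $c$ span all forms of degree $\delta$ in $k$
variables. It follows that $\delta=1$ and $c=Gd$ with $G$ invertible.

Now $\Phi(g)Gd$ vanishes on $X$. So it equals $G_1(d)\Phi_D(g)d$ for a
matrix $G_1$ of regular functions on $\PP^\circ$. These functions are
constant, and hence $\Phi G=G_1\Phi_D$. Taking determinants shows that
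$G_1$ is invertible.
\end{proof}

Replacing $g$ by $(z-x)(z-y)g$ in $F$ amounts to a double Miwa shift of
$\tau$. With this in mind, the lemma gives our first result.

\begin{theorem}\label{thm:any}
Let $(S,U,W)$ be a minimal triple on a space of any dimension. Suppose
that for each $x,y\in\C$ the function $g\mapsto F((z-x)(z-y)g)$ is not
identically zero. Then $\tau$ is a KP tau-function if and only if $U$ or
$W$ is of rank one type for $S$.
\end{theorem}
\begin{proof}
Sufficiency is Lemma~\ref{lem:suff}, and the case $k=1$ is trivial. If
$\tau$ is a tau-function, then $F=F_D$. The hypothesis implies that $D$
satisfies the assumption of Lemma~\ref{lem:unique}.

Suppose $\Phi=G_1\Phi_DG_2$. Then $(V/U)^*$ has a basis $\alpha_i$ with
$\alpha_{i+1}=\alpha_iS$ on every $g(S)W$, and hence on $V$. This gives
(i). In the transposed case, $W$ has a basis $w_j$ with
$g(S)(Sw_j-w_{j+1})\in U$ for all $g$ and all $j<k$. Minimality gives
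$Sw_j=w_{j+1}$, and hence (ii).
\end{proof}

\subsection{A Twisted Rank One Condition}\label{sec:nonder}

We return to non-derogatory $S$, and begin with the sufficiency of (iii).

\begin{lemma}\label{lem:twist}
If an irreducible triple with $n\ge2$ satisfies {\rm(iii)}, then $n=2k$
and $\tau$ is a tau-function.
\end{lemma}
\begin{proof}
Let $\tilde S$ be multiplication by $\tilde z$, and let
$B=\C[z+\tilde z,z\tilde z]$. Then $R=B+Bz$. By symmetry we may assume
that $U=A^\perp$ is invariant under $B$, and then so is $A$. Both
contain units, so $k,N\ge\dim B\ge n/2$. Hence $k=N=\dim B$,
$R=B\oplus Bz$, and $U=\gamma B$ for a unit $\gamma$.

Let $\sigma$ be the $B$-linear involution of the algebra $R$ with
$\sigma z=\tilde z$. Put $y=g/\gamma$. The element $y\,\sigma y\in B$
acts on $R/B$ with determinant $\Res(p,y)$. Applying $\sigma$ and then
\eqref{eq:dual}, we get
\begin{align*}
F(g)&=\det(C\xrightarrow{\,y\,}R/B)
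=\det(\sigma C\xrightarrow{\,\sigma y\,}R/B)\\
&=\Res(p,y)\det(\sigma C\xrightarrow{\,1/y\,}R/B)
=\det(B\xrightarrow{\,y\,}R/\sigma C).
\end{align*}
This is the determinant of the triple $(S,\sigma C,\gamma^{-1}B)$, which
satisfies (i).
\end{proof}

For the converse we make the following standing assumption through
Lemma~\ref{lem:final}: \textit{the triple is irreducible, $\tau$ is a
tau-function, and neither {\rm(i)} nor {\rm(ii)} holds.} This assumption
is preserved by duality and by exchanging $A$ and $C$. It implies that
$k,N\ge2$ and that $F=F_{K_k,D}$ with $D$ regular.

At $g=q/d$ the polynomial $F$ vanishes, and its differential is
$r\mapsto\ell(rf_qd)$. So $\adj\Phi(q/d)$ has rank one. Factor it over
$\K[q]$ as $c_q\otimes a_q$, with $c_q\in C$ and $a_q\in A$ homogeneous
in $q$. Then
$$
u_q=qc_q/d\in A^\perp,\qquad v_q=qa_q/d\in C^\perp,\qquad
w_q=e_q/d\in D^\perp .
$$
Comparing the two expressions for the differential gives, after
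rescaling,
\begin{equation}\label{eq:main}
a_qc_q=f_qd,\qquad a_qu_q=e_q,\qquad u_qv_q=qw_q .
\end{equation}
By \eqref{eq:emod}, all of these vectors are units for general $q$. If
$c_q$ were proportional to a vector independent of $q$, then $A^\perp$
would be a unit multiple of $K_N$, and (i) would hold. The same
assumption on $a_q$ would give (ii). So $a_q$ and $c_q$ have positive
degree, whichever factorization is chosen.

\begin{lemma}\label{lem:sides}
Each class $\Pi$ satisfies $r_{A^\perp}(\Pi)=1$ or $r_{C^\perp}(\Pi)=1$.
\end{lemma}
\begin{proof}
Fix a root $\kappa$ of $\Pi$, and use bars for images modulo
$p/(z-\kappa)$. The space $\bar D$ contains the ideal $\hat p\bar R$, so
$$
F((z-\kappa)g)=F_{\bar A,\bar C}(g)=F_{K_k,\bar D}(g)
=\Res\bigl(\Pi/(z-\kappa),g\bigr)\,F_{K_{\hat k},\hat D}(g).
$$
By Lemma~\ref{lem:D}(b), the last factor has no monomial factor. Since
$\bar D$ contains a unit, the dual of $F_{\bar A,\bar C}$ has none
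either.

Break $(\bar A,\bar C)$ into irreducible factors. A one dimensional
factor contributing $1$ would contribute a monomial to the dual, so
there is no such factor. By Lemmas~\ref{lem:D}(c) and \ref{lem:irr}, at
most one factor has dimension greater than one. Since $\dim\bar R>k$,
exactly one does. The factors below it in the filtration form an ideal
contained in $\bar C$. Those above it correspond in the same way to an
ideal contained in $\bar A$. Therefore
$$
\Pi/(z-\kappa)=\pi_A\pi_C,\qquad\bar A^\perp\subset\pi_A\bar R,\qquad
\bar C^\perp\subset\pi_C\bar R
$$
for some divisors $\pi_A,\pi_C$.

Let $\Pi_A(\kappa)$ and $\Pi_C(\kappa)$ be the greatest common divisors
of $\Pi$ with the classes of $\kappa$ in $A^\perp$ and $C^\perp$. By
\eqref{eq:perp}, they are divisible by $(z-\kappa)\pi_A$ and
$(z-\kappa)\pi_C$. They have no common quadratic factor $\pi$.
Otherwise $u_q,v_q,w_q$ would each lie in a fixed line modulo $\pi$, and
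so would $q$ by \eqref{eq:main}, although $N\ge2$. It follows that
$$
\gcd(\Pi_A(\kappa),\Pi_C(\kappa))=z-\kappa,\qquad
\Pi_A(\kappa)\Pi_C(\kappa)=(z-\kappa)\Pi .
$$
Suppose that neither divisor equals $\Pi$. One of them, say
$\Pi_A(\kappa)$, has $\kappa$ as a simple root, and it must have another
root $\lambda$. Then $\Pi_A(\lambda)=\Pi_A(\kappa)$. So $\Pi_C(\lambda)$
and $\Pi_C(\kappa)$ share the factor $\Pi/\Pi_A(\kappa)\ne1$, and are
therefore equal. The product formula now gives $\lambda=\kappa$, a
contradiction.
\end{proof}

Call $\Pi$ an \textit{$A$-class} if $r_{A^\perp}(\Pi)=1$, and a
\textit{$C$-class} otherwise. We study $A$-classes on a general
\textit{line}
$$
q=q_0(z-x),
$$
where $d$ and $q_0\in K_{N-1}$ are general and $x$ varies. Write
$a(x),c(x),u(x),e(x)$ for the restrictions to this line, and $A_0,C_0$
for the spans of the coefficients of $a(x)$ and $c(x)$. Let $R_\Pi$ be
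the product of the local factors of $R$ at the roots of $\Pi$.

\begin{lemma}\label{lem:line}
Let $\Pi$ be an $A$-class of degree $s$.

{\rm(a)} We have $\deg c_q=s-1\ge1$ and $\deg a_q=k-s\ge1$. Neither
vector is divisible by a nonconstant scalar polynomial. Modulo $\Pi$,
$$
u_q\equiv\Res(\Pi,q)\,u_0,\qquad a_q\equiv h_\Pi(q)\,a_0,
$$
with units $u_0,a_0$ independent of $q$.

{\rm(b)} We have $r_{C^\perp}(\Pi)=s<N$.

{\rm(c)} The map $C_0\to R/\Pi$ is bijective,
$A=A_0\oplus(A\cap J_\Pi)$, and
\begin{equation}\label{eq:orth}
\ell(q_0A_0C_0/d)=\ell(zq_0A_0C_0/d)=0 .
\end{equation}

{\rm(d)} There is a generator $\varpi$ of $\Pi R_\Pi$ with the following
property. Put $B_\Pi=\C[\varpi]\subset R_\Pi$. Then in $R_\Pi[x]$ we
have
$$
u(x)=\beta P(x),\qquad a(x)=\alpha Q(x),
$$
where $\alpha,\beta$ are units and $P,Q\in B_\Pi[x]$. The polynomial $P$
is monic of degree $s$, and $P(z)=0$. For each root $\kappa$ of $\Pi$,
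the element $P(\kappa)$ generates the maximal ideal of $B_\Pi$.
\end{lemma}
\begin{proof}
(a) Write $u_q\equiv m(q)u_0$ modulo $\Pi$, with $m\in\K[q]$. On a line,
$u(x)$ is divisible by $z-x$. Setting $x=z$ shows that $\Pi(x)$ divides
$m(x)$. Hence $m=\Res(\Pi,q)m_1$. By \eqref{eq:emod} and
\eqref{eq:main}, $m_1a_q\equiv h_\Pi e_0/u_0$. Since $a_q$ has positive
degree, Lemma~\ref{lem:h} forces $m_1$ to be constant. This gives the
congruences and the degrees. The degrees are the same for every
factorization of the adjugate, so there is no scalar factor that could
be moved from one vector to the other.

(b) Since $v_q\equiv h_\Pi(q)\,q\,a_0/d$, we have
$r_{C^\perp}(\Pi)\ge\min(s,N)$. At a general zero of $h_\Pi$, the
element $q$ is a unit and $a_q\ne0$. There $v_q$ is a nonzero element of
$C^\perp\cap\Pi R$. So $r_{C^\perp}(\Pi)<N$, and (b) follows.

(c) Modulo $\Pi$, the vector $c(x)$ is a unit times
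$(\Pi(x)-\Pi(z))/(x-z)$. Its $s$ coefficients thus give a basis of
$R/\Pi$. Next, $\ell(q_0(z-x)a(x)c(y)/d)=0$ because $v_q\perp C$, and
$\ell(q_0(z-y)a(x)c(y)/d)=0$ because $u_q\perp A$. These two identities
give \eqref{eq:orth}. It follows that $A_0\cap J_\Pi=0$.

The zero set of $a_q$ has codimension at least two, and the map
$([q_0],x)\mapsto[q_0(z-x)]$ is finite. So $a(x)$ has no zero on a
general line, even at $x=\infty$. It is therefore a kernel vector of
least degree for the pencil $\Phi(q_0(z-x)/d)^T$. By Kronecker's theory,
the coefficients of such a vector are linearly independent
\cite[Ch.~XII]{Gantmacher}. Hence $\dim A_0=k-s+1$. By \eqref{eq:perp},
$\dim(A\cap J_\Pi)=s-1$, and the decomposition follows.

(d) By \eqref{eq:e},
$e(x)=q_0(z)\bigl(\phi(z)\chi(x)-\chi(z)\phi(x)\bigr)$, where $q_0\phi$
and $q_0\chi$ span the members of $E$ divisible by $q_0$. By
\eqref{eq:emod} we may choose $\phi=\Pi h$, where $h(x)$ is the
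restriction of $h_\Pi$. Both $\chi$ and $h$ are coprime to $\Pi$, the
latter by Lemma~\ref{lem:h}. Put $\varpi=\phi/\chi\in R_\Pi$. Then
$a(x)u(x)$ is a unit times $\phi(x)-\varpi\chi(x)$.

By Hensel's lemma, $\phi(x)-\varpi\chi(x)=P(x)Q(x)$ in $B_\Pi[x]$, with
$P$ monic, $P\equiv\Pi(x)$ and $Q\equiv h(x)$ modulo $\varpi$. This
factorization is also the only one of its kind in $R_\Pi[x]$, since
$\varpi$ is nilpotent. By (a), $u(x)$ is a unit times a monic polynomial
congruent to $\Pi(x)$. So $u=\beta P$ and $a=\alpha Q$. Finally,
$u(z)=0$, and $P(\kappa)Q(\kappa)=-\varpi\chi(\kappa)$ with $Q(\kappa)$
a unit.
\end{proof}

\begin{lemma}\label{lem:pure}
An $A$-class and a $C$-class cannot both occur.
\end{lemma}
\begin{proof}
Let $\Pi$ be an $A$-class of degree $s$ and $\Pi_2$ a $C$-class. We
apply Lemma~\ref{lem:line} to both, exchanging $A$ and $C$ for $\Pi_2$.
Then $\deg\Pi+\deg\Pi_2=k+1$ and $r_A(\Pi_2)=\deg\Pi_2$. Also
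$C=C_0\oplus(C\cap J_{\Pi_2})$, so $C\cap\Pi R\subset J_{\Pi_2}$.

Since $s<N$, we may take $q=\Pi$. The left kernel of $\Phi(\Pi/d)$
contains $A\cap J_\Pi$. It also contains $a_\Pi$, which is a unit modulo
$\Pi_2$. So this matrix has corank at least $s$, and its adjugate
vanishes to order at least $s-1$ at $q=\Pi$. As $a_\Pi\ne0$, so does
$c_q$. A form of degree $s-1$ with this property satisfies
$c_{q+\Pi}=c_q$. Consequently every $c_q$ lies in
$$
C_1=\{c\in C:\Pi c/d\in A^\perp\}.
$$
If $c\in C_1\cap\Pi R$, then $\Pi c/d\in A^\perp\cap J_{\Pi_2}=0$, and
so $c=0$. Thus $\dim C_1\le s$, and $C_0=C_1$ is independent of $q_0$.
By symmetry, so is $A_0$. Now \eqref{eq:orth} gives
$A_0C_0\subset dK_N^\perp=dK_k$.

Choose units $a^*\in A_0$ and $c^*\in C_0$. The space $A_0\cap\Pi R$ has
dimension $k-s$, so multiplication by $c^*/d$ maps it onto
$K_k\cap\Pi R=\Pi K_{k-s}$. Hence $a_1c^*=\Pi d$ for some $a_1\in A_0$.
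Likewise $a^*c_1=\Pi_2d$ for some $c_1\in C_0$. Then $a_1c_1/d$ lies in
$K_k\cap\Pi\Pi_2R=0$. Therefore $\Pi\Pi_2d^2=a^*c^*a_1c_1=0$ in $R$.
This gives $n\le k+1$, contradicting $N\ge2$.
\end{proof}

After exchanging $A$ and $C$ if necessary, we assume from now on that
all classes are $A$-classes. They have a common degree $s$, and by
Lemma~\ref{lem:line}(a), $u_q$ is a unit whenever $q$ is.

\begin{lemma}\label{lem:par}
Every class satisfies $r_A(\Pi)=r_D(\Pi)=1$. At a general zero of
$h_\Pi$, the vector $a_q$ generates $\Pi R$.
\end{lemma}
\begin{proof}
At a general zero of $h_\Pi$, the elements $d,q,u_q$ are units and
$a_q\ne0$. So $e_q\ne0$. It is divisible by $\Pi$ and by $q$, so by
Lemma~\ref{lem:h} it generates $\Pi R$. Hence so do $a_q$ and $v_q$.

Since $f_q\ne0$, the matrix $\Phi_D(q/d)$ has corank one. These points
therefore give a family of units $g=q/d$ of dimension $n-2$. They
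satisfy $ga_q=v_q$. By \eqref{eq:count} and Lemma~\ref{lem:line}(b),
$$
n-2\le(k-r_A(\Pi))+(N-s)+s-1,
$$
so $r_A(\Pi)=1$. Finally, for general $(d,q)$ we have $d=a_qu_q/w_q$.
The three units on the right lie in fixed lines modulo $\Pi$, so
$r_D(\Pi)=1$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose $k\ge N$. Then $s=2$ and $n=2k$. On a general line, the algebra
$B=\prod_\Pi B_\Pi$ has dimension $k$, and $A=\alpha B$.
\end{lemma}
\begin{proof}
Suppose first that there are several classes, and let $\Pi$ be one of
them. By Lemma~\ref{lem:line}(c), applied to another class, $A$ and
$A_0$ have the same image in $R_\Pi$. This image lies in $\alpha B_\Pi$.
If $j=\dim B_\Pi$, then $B_\Pi\cap J_\Pi=\C\varpi^{j-1}$. Hence
$s-1=\dim(A\cap J_\Pi)\le1$, so $s=2$ and $\alpha\varpi^{j-1}\in A$. As
$A$ contains no nonzero ideal, $\varpi^{j-1}$ generates the two
dimensional ideal $J_\Pi$. This means that $R_\Pi=\C[z]/(\Pi^j)$. So
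$\dim B=n/2\le k$. Since $A\subset\alpha B$, the lemma follows.

Now suppose that there is a single class $\Pi$, so that $R_\Pi=R$. We
proceed in four steps.

\smallskip
\textit{Step 1: $p=\Pi^2p_1$ with $\deg p_1\ge2$.}
The space $D\cap J_\Pi$ is a hyperplane of $J_\Pi$ containing no nonzero
ideal. Since $\Pi$ and $\hat p$ share a root, the map $J_\Pi\to R/\Pi$
is neither injective nor surjective. Its kernel is not contained in the
hyperplane, so the hyperplane has the same image as $J_\Pi$. This image
is a proper ideal. By Lemma~\ref{lem:par} it lies in a line spanned by a
unit, so it is zero. Hence $\Pi$ divides $\hat p$, and
$\deg p_1=(k-s)+(N-s)\ge2$.

\smallskip
\textit{Step 2: every root of $\Pi$ is a root of $p_1$.}
Suppose $\Pi(\kappa)=0$ and $p_1(\kappa)\ne0$. We first show that the
class of $\kappa$ in $\hat D^\perp$ is $z-\kappa$. Since $r_D(\Pi)=1$,
the space $\hat D^\perp$ contains the hyperplane
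$H=(D^\perp\cap J_\Pi)/\Pi$ of $p_1\hat R$, and $H$ contains no nonzero
ideal. Some element of $H$ is nonzero at $\kappa$, for otherwise $H$
would be the ideal $(z-\kappa)p_1\hat R$.

Suppose $\hat D^\perp$ has rank one modulo a quadratic divisor $\pi$ of
$\hat p$ with $\pi(\kappa)=0$. The element just found is then a unit
modulo $\pi$, so $\pi$ is coprime to $p_1$. The surjection
$p_1\hat R\to\hat R/\pi$ maps $H$ to a line, so $H$ contains its kernel.
This kernel must be zero, and so $\pi=\Pi$. But $\Pi$ is not coprime to
$p_1$. This proves the claim.

For $y\in\C$ and $q_1\in K_{N-1}$ put $h^y(q_1)=h_\Pi((z-y)q_1)$. Up to
a factor in $\K^*$, this is $\det\hat E_y/\Delta$ evaluated at the roots
of $q_1$, where
$$
\hat E_y=\{e/(z-y):e\in\hat E,\ e(y)=0\}.
$$
We have $N-1\ge2$ and $\hat k\ge2$. So Lemma~\ref{lem:h}, applied to
$\hat D$ and the class $z-\kappa$, shows that $h^\kappa$ is irreducible
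and has no factor $q_1(y)$. For $q=(z-\kappa)q_1$, formula \eqref{eq:e}
gives, up to a factor in $\K^*$,
$$
(e_q/\Pi)(y)=q_1(y)\,\Res\bigl(\Pi/(z-\kappa),q_1\bigr)\,h^y(q_1).
$$
For these $q$ we have $u_q\in\Pi R$, so $e_q/\Pi=a_q\cdot(u_q/\Pi)$ in
$\hat R$. Evaluate this at a root $\lambda$ of $p_1$. Since
$a_q(\lambda)=h^\kappa a_0(\lambda)$, we find that $h^\kappa$ divides
$h^\lambda$. The degrees agree, so the two are proportional. Hence
$\hat E_\kappa=\hat E_\lambda=:Y$.

Now $Y+zY\subset\hat E$ and $\dim\hat E=\dim Y+1$. As in
Lemma~\ref{lem:suff}, this forces $\hat E=\theta K_{N-1}$ for a
polynomial $\theta$. So $\hat D$ is a unit multiple of $K_{\hat k}$.
This gives $r_D(\Pi)\ge2$, contradicting Lemma~\ref{lem:par}.

\smallskip
\textit{Step 3: $s=2$ and $p$ is a power of $\Pi$.}
Put $\Pi_1=\gcd(\Pi,p_1)$ and $s_1=\deg\Pi_1$. By Steps 1 and 2,
$s_1\ge2$.

Apply the preceding lemmas to the dual triple, whose classes are the
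classes in $D$. Since $r_D(\Pi)=1$, it has a single class $\Pi^*$, which
is divisible by $\Pi$. Since $r_C(\Pi)=s>1$, we must have
$r_A(\Pi^*)=1$. The dual of Lemma~\ref{lem:par} gives
$r_{D^\perp}(\Pi^*)=1$, and so $\Pi^*=\Pi$. Parts (c) and (d) of
Lemma~\ref{lem:line}, for the triple and its dual, now give
$$
A\subset\alpha\,\C[\varpi]+J_\Pi,\qquad
A^\perp\subset\alpha^*\C[\varpi^*]+J_\Pi,
$$
with $\varpi^*\in\Pi R$. The second inclusion shows that
$r_{A^\perp}(\Pi\Pi_1)\le2$. So by \eqref{eq:perp}, the image $\hat A$
of $A$ in $\hat R=R/J_\Pi$ meets the ideal $I=(\hat p/\Pi_1)\hat R$ in
dimension at least $s_1-1$.

The ideal $I$ is annihilated by $\varpi$. By the first inclusion,
$\hat A\cap I\subset\C\alpha\varpi^{m-1}$, where $m$ is the nilpotency
index of $\varpi$ in $\hat R$. Hence $s_1=2$ and
$\hat A\cap I=\C\alpha\varpi^{m-1}$. The space $\hat A$ contains no
nonzero ideal, because $\hat A^\perp$ contains the unit
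$\beta P(\kappa)/\Pi$. So $\varpi^{m-1}$ generates $I$. By Step 2, this
means that $\Pi^{m-1}=\hat p/\Pi_1$, that is, $p_1=\Pi^{m-2}\Pi_1$. If
$m\ge3$, then $\Pi_1=\Pi$ and Step 3 is complete.

If $m=2$, then $\deg p_1=2$, so $k=N=s+1$. Thus $a_q$ and $h_\Pi$ are
linear in $q$. The space $C^\perp\cap\Pi R$ is a line. By
Lemma~\ref{lem:par}, it is spanned by a generator $v_0$ of $\Pi R$. On
the hyperplane $L=\ker h_\Pi$ we therefore have $qa_q=b(q,q)\,dv_0$ for
a nonzero symmetric bilinear form $b$. Polarizing, we obtain for
$q_1,q_2\in L$
$$
b(q_2,q_2)\,q_1^2-2b(q_1,q_2)\,q_1q_2+b(q_1,q_1)\,q_2^2=0
\quad\text{in }\hat R .
$$
So $q_1^2,q_1q_2,q_2^2$ are linearly dependent in $\hat R$ for general,
and hence for all, $q_1,q_2\in L$. Choose $q_1,q_2$ independent in
$L\cap K_3$. These three products are then independent polynomials of
degree at most $4$. It follows that $s+2=\deg\hat p\le4$. So $s=2$ and
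$p=\Pi^3$.

\smallskip
\textit{Step 4.} We now have $p=\Pi^j$ and $\dim B=j=n/2\le k$. The
space $A_0\subset\alpha B$ has dimension $k-1$ and does not contain
$\alpha\varpi^{j-1}\in J_\Pi$. Hence $j=k$, and $A_0/\alpha$ is a
hyperplane of $B$. It contains a unit, so it is not an ideal. Since
$P(\kappa)$ generates the algebra $B$, we get
$A_0+P(\kappa)A_0=\alpha B$.

Both $\beta$ and $\beta P(\kappa)$ lie in $A^\perp$, the first being the
leading coefficient of $u(x)$. Therefore $\ell(\alpha\beta B)=0$. Since
$\beta$ spans $A^\perp$ modulo $\Pi$, the element $\alpha\varpi^{j-1}$
is orthogonal to $A^\perp$. So it lies in $A$, and $A=\alpha B$.
\end{proof}

\begin{lemma}\label{lem:final}
Under the standing assumption, {\rm(iii)} holds.
\end{lemma}
\begin{proof}
Passing to the dual if necessary, we may assume $k\ge N$ and apply
Lemma~\ref{lem:two}. The algebra $B$ is the stabilizer of $A=\alpha B$,
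so it does not depend on the line. The polynomials $P$ of
Lemma~\ref{lem:line}(d) combine into a monic quadratic
$P\in B[x]$ with $P(z)=0$. Hence $R=B+Bz$, and this sum is direct by
dimension. So $P(x)=(x-z)(x-\tilde z)$ is also independent of the line,
and $z\mapsto\tilde z$ defines an automorphism of $R$. The elements
$z+\tilde z$ and $z\tilde z$ lie in $B$, and so they preserve
$U=A^\perp$.

Since $s=2$, the vector $c_q$ is linear in $q$. From $u(x)=\beta P(x)$
we see that $c(x)=c_{zq_0}-xc_{q_0}$ is a multiple of $\tilde z-x$. So
$c_{zq_0}=\tilde z\,c_{q_0}$ for general, and hence all,
$q_0\in K_{N-1}$. Therefore $c_q=q(\tilde z)\gamma$ for a unit $\gamma$.
As $N=k$, we conclude that
$C=\gamma\langle1,\tilde z,\dots,\tilde z^{k-1}\rangle$. This space is
of rank one type for $\tilde z$.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $S$ be a non-derogatory matrix, and let $(S,U,W)$ be any triple with
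$\tau\not\equiv0$, broken into irreducible factors. Then $\tau$ is a KP
tau-function if and only if at most one factor has dimension greater
than one and that factor, if present, satisfies {\rm(i)}, {\rm(ii)} or
{\rm(iii)}. The third condition can hold only for a factor whose two
subspaces have equal dimension.
\end{theorem}
\begin{proof}
The factors are again non-derogatory, and those of dimension one
contribute only exponentials to $\tau$. By Lemma~\ref{lem:irr}, each
larger factor contributes a nonconstant polynomial without monomial
factors to $F$. By Lemma~\ref{lem:D}(c), a tau-function admits at most
one such factor. This reduces the theorem to the irreducible case. There
sufficiency and the last assertion follow from Lemmas~\ref{lem:suff} and
\ref{lem:twist}, and necessity is Lemma~\ref{lem:final}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Solitons}

Let $Z=\mathrm{diag}(\lambda_i)$ and $Y=\mathrm{diag}(\mu_i)$ be
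$k\times k$ matrices with $2k$ distinct eigenvalues, and let
$X_{ij}=1/(\lambda_j-\mu_i)$. Then $XZ-YX$ has rank one, and
$$
F(g)=\det\bigl(Xg(Z)+g(Y)\bigr)
$$
gives a $k$-soliton tau-function \cite{KG}. Diagonal matrices commute,
so $F$ is unchanged when $X$ is replaced by $X^T$. The new triple is
$$
S=Z\oplus Y,\qquad U=\ker\,(X^T\ \ I),\qquad W=\{(v,v):v\in\C^k\}.
$$
It satisfies (iii) with $\tilde S=Y\oplus Z$.

Condition (ii) fails for $k\ge2$, since $Z-Y$ is invertible. Condition
(i) concerns the matrix $M=X^TZ-YX^T$, whose entries are
$(\lambda_j-\mu_i)/(\lambda_i-\mu_j)$. Its diagonal entries are $1$, so
rank one would force $M_{12}M_{23}M_{31}=1$. For $\lambda=(1,2,3)$ and
$\mu=(-1,-2,0)$ this product is $5/8$.

Thus (iii) cannot be omitted from Theorem~\ref{thm:main}. The triple is
minimal, so the example also shows that the hypothesis of
Theorem~\ref{thm:any} cannot be omitted, or weakened to single Miwa
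shifts. Here $F(\pi g)$ vanishes identically for
$\pi=(z-\lambda_1)(z-\mu_1)$, but for no linear $\pi$.

\subsection{Polynomial Tau-Functions}

When $S$ is the shift on $\C[z]/(z^n)$, the function $\tau$ is a linear
combination of skew Schur functions, with coefficients that are products
of Pl\"ucker coordinates of $U$ and $W$. Theorem~\ref{thm:main} decides
which of these combinations are tau-functions. It thereby extends the
result of \cite{vW} from coordinate subspaces to arbitrary ones.

The third family occurs here too. Take $n=6$ and $\tilde z=-z+z^4$, and
put
$$
U=\langle1,\,z^2-z^5,\,z^4\rangle,\qquad
W=\langle1,\,\tilde z,\,\tilde z^2\rangle .
$$
Both $U\to V/U$ and $W\to V/W$ have rank three. But $U$ is the algebra
generated by $z+\tilde z$ and $z\tilde z$, so (iii) holds. Writing $g_j$
for the coefficients of $\exp\sum t_iz^i$, we find
$$
\tau=\det\begin{pmatrix}g_1&1&0\\ g_3&g_2&g_1\\
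g_5+g_2&g_4&g_3-1\end{pmatrix}=s_{(3,2,1)}+s_{(3)},
$$
which is indeed a tau-function.

\subsection{Derogatory Generators}

Theorem~\ref{thm:main} fails if an eigenvalue may have several Jordan
blocks. Define $N_1,N_2$ by
$$
x_0I+x_1N_1+x_2N_2=\begin{pmatrix}x_0&x_1&0\\ x_2&x_0&x_1\\
0&-x_2&x_0\end{pmatrix}.
$$
This matrix has determinant $x_0^3$. Let
$V=\C^3\oplus\operatorname{im}N_1\oplus\operatorname{im}N_2$, and let
$S$ act on the three summands by distinct scalars
$\kappa_0,\kappa_1,\kappa_2$. Put
$$
W=\{(w,N_1w,N_2w):w\in\C^3\},\qquad U=\{v:v_0+v_1+v_2=0\}.
$$
Then $F(g)=g(\kappa_0)^3$, so $\tau$ is a tau-function.

The triple is minimal, and $N_1,N_2$ have no common nontrivial invariant
subspace. Hence it is irreducible. Both $U\to V/U$ and $W\to V/W$ have
rank three, so (i) and (ii) fail. Under (iii), minimality would give
$V=W+SW$, or the analogous equality for $(V/U)^*\subset V^*$. This is
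impossible because $\dim V=7$.

\section{Concluding Remarks}

We asked how much of the rank one condition can be recovered from a
single tau-function. For non-derogatory matrices,
Theorem~\ref{thm:main} gives a complete answer. Once exponential factors
are split off, a rank one condition always holds, but it may hold for
the initial point instead of for $H_-$, and for a conjugate $\tilde S$
instead of for $S$. For all other operators, in any dimension,
Theorem~\ref{thm:any} gives the answer whenever no double Miwa shift of
$\tau$ vanishes identically.

We have not classified the remaining triples, in which $S$ is derogatory
or infinite dimensional and some double Miwa shift does vanish. The last
example shows that (i)--(iii) do not account for all of them.

\end{document}
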